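\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
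\newcommand{\tC}{\widetilde{C}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\Vn}{V^{\mathrm{nod}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\GL}{\mathrm{GL}}

\title[The image of the period map]{The image of the period map for cubic threefolds with a non-Eckardt type involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casalaina-Martin, Marquand and Zhang showed that a smooth complex cubic threefold with a non-Eckardt type involution is determined by the invariant part of its intermediate Jacobian, an abelian threefold with a polarization of type $(1,2,2)$. We determine which abelian threefolds occur. Over $\bZ[\frac12]$, the period map is an isomorphism onto the complement of an explicit irreducible divisor. Over $\bC$, it extends to an isomorphism onto the complement of the closure of this divisor in a projective toroidal compactification. The points added correspond to the nodal cubics and to one family of cubics with two $D_4$ singularities. We also show that the Torelli theorem is false in characteristic $2$.
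\end{abstract}

\maketitle

\section*{Introduction}

A period map describes a moduli space completely once one knows that it is injective, what its image is, and which degenerate objects the boundary points represent. For cubic fourfolds, the last two questions were answered by Laza \cite{Laz} and Looijenga \cite{Loo09}. We answer them here for cubic threefolds with an involution of non-Eckardt type. These are the pairs $(X,\tau)$ where $X\subset\bP^4$ has an equation
\begin{equation}\label{eq:X}
F=\ell_1(x)y_1^2+2\ell_3(x)y_1y_2+\ell_2(x)y_2^2+g(x)=0,\qquad x=(x_0,x_1,x_2),
\end{equation}
and $\tau(x,y)=(x,-y)$. If $X$ is smooth, the invariant part $JX^\tau=\im(1+\tau)$ of the intermediate Jacobian has dimension $3$ and a polarization of type $(1,2,2)$. This gives a map of six-dimensional coarse moduli spaces
\[\calP:\calM\longrightarrow\calA:=\calA_3^{(1,2,2)},\qquad (X,\tau)\mapsto JX^\tau .\]

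Casalaina-Martin, Marquand and Zhang \cite[Thm.~3.1]{CMZ} proved that $\calP$ is injective over $\bC$. They identify $JX^\tau$ with the dual of the Prym variety of a double cover of a genus $1$ curve with six branch points. The Prym map for such covers was shown to be birational by Marcucci and Naranjo \cite{MN}, injective in every characteristic other than $2$ by Ikeda \cite{Ike}, and an embedding over $\bC$ by Naranjo and Ortega \cite{NO}. It follows formally that $\calP$ is an open embedding (Proposition \ref{prop:open}). These results do not identify the image, and that is the content of our first theorem.

Let $(J,\Theta)$ be a principally polarized abelian threefold and $\eta\in J$ a point of order $2$. Then $2\Theta$ descends to a polarization of type $(1,2,2)$ on $J/\langle\eta\rangle$. We call $(J,\Theta,\eta)$ \emph{exceptional} if $(J,\Theta)$ is a product, or if it is the Jacobian of a hyperelliptic curve and $\eta$ is the difference of two Weierstrass points. Let $\calH\subset\calA$ be the locus of quotients $J/\langle\eta\rangle$ of exceptional triples.

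\begin{theorem}[The image of the period map; Theorem \ref{thm:image}]\label{main1}
The locus $\calH$ is closed, and is an irreducible divisor in every characteristic other than $2$. The period map is an isomorphism of schemes over $\bZ[\frac12]$
\[\calP:\calM\stackrel{\sim}{\longrightarrow}\calA\setminus\calH .\]
\end{theorem}

Over $\bC$, the divisor $\calH$ is the zero locus of a product of $48$ theta constants (Corollary \ref{cor:theta}).

Our main result extends this isomorphism to singular cubics, over $\bC$. Let $\hM\supset\calM$ be the moduli space of pairs $(X,\tau)$ as in \eqref{eq:X} such that either $X$ has at worst nodes, or $X=V(2\ell y_1y_2+g)$, where the plane cubic $V(g)$ has at worst nodes and meets the line $V(\ell)$ in three distinct points. The cubics of the second kind have two $D_4$ singularities and depend on three moduli. The variety $\hM$ is constructed in \S\ref{ss:mon}.

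\begin{theorem}[Global Torelli and surjectivity for singular cubics; Theorem \ref{thm:tor}]\label{main2}
Let $\oA$ be the projective toroidal compactification of $\calA_\bC$ defined in \S\ref{ss:fan}, and let $\oH$ be the closure of $\calH$ in it. The period map extends to an isomorphism
\[\hM\stackrel{\sim}{\longrightarrow}\oA\setminus\oH .\]
\end{theorem}

In particular, a cubic \eqref{eq:X} with any number of nodes is determined by the limit of the invariant periods of its smoothings. The periods depend only on $g$ and $Q=\ell_3^2-\ell_1\ell_2$. We also prove that the period map is undefined at every pair $(g,Q)$ not represented in $\hM$, even as a map to the Satake compactification (Proposition \ref{prop:indet}).

The choice of compactification matters, since the map does not extend for the usual Voronoi fan (Remark \ref{rem:vor}). Friedman and Smith \cite{FS} found the same obstruction for \'etale double covers. Extensions obtained by blowing up the source are studied in \cite{CGHL} for the full intermediate Jacobian of a cubic threefold, and in \cite{Zak} for \'etale covers of genus $4$ curves. Here we change the fan instead.

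Finally, the prime $2$ has to be inverted in Theorem \ref{main1}. Outside characteristic $2$, the involution $\tau$ is conjugate to the one exchanging two pairs of coordinates, and the latter makes sense over any field.

\begin{proposition}[Failure of Torelli in characteristic $2$; Proposition \ref{prop:two}]
Over an uncountable algebraically closed field of characteristic $2$, there are infinitely many non-isomorphic pairs $(X,\tau)$, with $X$ a smooth cubic threefold and $\tau$ exchanging two pairs of coordinates, whose polarized abelian varieties $JX^\tau$ are all isomorphic.
\end{proposition}

The proof of Theorem \ref{main1} uses the base scheme of the polarizing pencil on the dual of $A\in\calA$. For Prym varieties, this base locus is the main tool of \cite{Ike} and \cite{NO}. We show that it is a smooth curve exactly when $A$ lies in the image. To decide when this happens, we compare the three ways of writing $A$ as $J/\langle\eta\rangle$. For general $A$, these isogenies appear in \cite{MN}, which builds on \cite{BCV}. For Theorem \ref{main2}, we show that the monodromy cones form a fan, by a weighted version of Voronoi's construction of perfect cones. This gives an open embedding. Its surjectivity follows from van der Waerden's purity theorem, applied to a bundle of frames.

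The paper is organized as follows. In \S\ref{sec:prelim} we relate the cubics to curves of genus $4$ and define the period map over $\bZ[\frac12]$. The image is determined in \S\ref{sec:image}. We construct $\oA$ in \S\ref{sec:fan} and prove Theorem \ref{main2} in \S\ref{sec:tor}. Characteristic $2$ is treated in \S\ref{sec:two}. In \S\S\ref{sec:prelim}--\ref{sec:image}, $k$ is an algebraically closed field of characteristic different from $2$. In \S\S\ref{sec:fan}--\ref{sec:tor} we work over $\bC$.

\section{Cubic threefolds with a non-Eckardt type involution and curves of genus four}\label{sec:prelim}

In \S\ref{ss:curve} we extend the correspondence of \cite[\S3.1]{CMZ} between cubics and double covers to the singular case. In \S\ref{ss:period} we collect the known properties of the period map.

\subsection{The associated curve}\label{ss:curve}
Let $L=V(x_0,x_1,x_2)\subset X$ be the pointwise fixed line. To the equation \eqref{eq:X} we attach
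\[Q=\ell_3^2-\ell_1\ell_2,\qquad C=V(g)\subset\bP^2,\qquad \tC=V(g,\,t^2-Q)\subset\bP^3 .\]
We write $\iota$ for the involution $t\mapsto-t$, and $\pi:\tC\to C$ for the quotient map.

\begin{definition}
A pair $(g,Q)$ is \emph{nodal} if $C$ is a curve with at worst nodes, $Q$ does not vanish at the nodes, and the zeros of $Q|_C$ have order at most $2$. It is \emph{smooth} if moreover $C$ is smooth and the zeros are simple.
\end{definition}

For a nodal pair, $\tC$ is a canonically embedded stable curve of genus $4$. If $\Omega$ is the Euler $2$-form of $\bP^2$, the anti-invariant subspace $H^0(\omega_{\tC})^-$ has the basis
\begin{equation}\label{eq:forms}
\omega_i=\frac{x_i}{t}\,\pi^*\mathrm{Res}\frac{\Omega}{g},\qquad i=0,1,2.
\end{equation}
Hence $(\tC,\iota)$ determines $g$ and $Q$ up to scalars and a linear change of $x$. Every double cover of a smooth genus $1$ curve with six branch points comes from a smooth pair: embed the base by the degree $3$ line bundle defining the cover.

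\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item $X$ is smooth if and only if $(g,Q)$ is smooth.
\item $X$ has at worst nodes if and only if $(g,Q)$ is nodal and $Q$ has rank at least $2$.
\item If $(g,\ell^2)$ is nodal, then $V(2\ell y_1y_2+g)$ has two $D_4$ singularities on $L$, and its other singularities are nodes.
\end{enumerate}
The assignment $(X,\tau)\mapsto(\tC,\iota)$ is a bijection from the projective equivalence classes of the cubics in \textup{(2)} and \textup{(3)} to the isomorphism classes of curves with involution given by nodal pairs.
\end{lemma}

\begin{proof}
Write $F=q_x(y)+g(x)$. The singular points of $X$ on $L$ are the base points of the linear system of binary quadrics $q_x$. There are none if and only if the system is complete or is a pencil spanned by two squares, that is, if and only if $Q$ has rank at least $2$. If $y=(1,0)$ is a base point, then $\ell_1=0$. The quadratic part of $F$ there is $2\ell_3y_2$, so this point is not a node.

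Assume that $Q$ has rank at least $2$. We examine the points of $X\setminus L$ over a point $p\in\bP^2$, using formal coordinates $z,w$ at $p$.

If $q_p$ has rank $2$, we may write $F=y_1^2+y_2^2+g$. So $X$ is smooth, or at worst nodal, over $p$ exactly when $C$ is so at $p$.

If $q_p$ has rank $1$, then $V(Q)$ is smooth at $p$. We may write $F=y_1^2+zy_2^2+g$, where $z$ is a local equation of $V(Q)$. The singular points over $p$ are given by $y_1=g=g_w=0$ and $y_2^2=-g_z$. The Hessian there is a unit times $g_zg_{ww}$.

If $q_p=0$, we may write $F=zy_1^2+wy_2^2+g$, with $V(Q)=V(zw)$. The singular points over $p$ are given by $g=0$, $y_1^2=-g_z$ and $y_2^2=-g_w$. The Hessian there is a unit times $g_zg_w$.

In the last two cases, $X$ is therefore singular over $p$ if and only if $C$ meets $V(Q)$ at $p$ with multiplicity at least $2$. The singular points are nodes if and only if $C$ is smooth at $p$ and the multiplicity is $2$. This proves (1) and (2).

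In (3), the line $V(\ell)$ is transverse to $C$. So the singular points off $L$ have $y=0$ and $\ell\ne0$, and they correspond to the nodes of $C$. The singular points on $L$ are $y=(1,0)$ and $y=(0,1)$. Each is a double suspension of the singularity of the reduced binary cubic $g|_{\ell=0}$, so it has type $D_4$.

Every $Q$ of rank at least $2$ is the discriminant of a linear map $x\mapsto q_x$. By Witt's theorem, this map is unique up to the group $\mathrm{O}_3=\{\pm1\}\times\mathrm{SO}_3$ of the discriminant form. Both $\mathrm{SO}_3$ and the scalars are induced by linear changes of $y$. The pairs with $Q$ of rank $1$ are those in (3). The last assertion follows.
\end{proof}

\subsection{The period map}\label{ss:period}
The equations \eqref{eq:X} defining smooth cubics form an affine open subscheme $U\subset\mathbb{A}^{19}_{\bZ[1/2]}$, on which $\GL_3\times\GL_2$ acts with finite stabilizers. By \cite{Ses}, the quotient $\calM$ is a normal integral affine scheme of finite type. Its geometric points are the isomorphism classes of pairs $(X,\tau)$. The moduli stack of abelian threefolds with a polarization of type $(1,2,2)$ is smooth over $\bZ[\frac12]$, and its complex fiber is irreducible. So its coarse space $\calA$ is normal and integral.

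By \cite[Thm.~B]{Ach}, the intermediate Jacobians form a principally polarized abelian scheme over $U$. The fixed scheme of $\tau$ is smooth and proper over $U$, and its identity component is an abelian scheme with fibers $JX^\tau$. This defines $\calP:\calM\to\calA$.

The Prym variety $P=\ker(\Nm:J\tC\to JC)$ has a polarization $\lambda:P\to P^\vee$ of type $(1,1,2)$, with kernel $\pi^*JC[2]$; moreover $\pi^*$ is injective \cite{Mum74}. We give $P^\vee$ the dual polarization $2\lambda^{-1}$. By \cite[Thm.~2.9]{CMZ}, over $\bC$ there is an isomorphism of polarized abelian varieties
\begin{equation}\label{eq:prym}
JX^\tau\cong P^\vee=J\tC/\pi^*JC .
\end{equation}
The two sides define morphisms $U\to\calA$ which agree on complex points. Since $U$ is integral and $\calA$ is separated, they are equal. Thus \eqref{eq:prym} holds over every $k$.

\begin{proposition}\label{prop:open}
The morphism $\calP:\calM\to\calA$ is an open embedding.
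\end{proposition}

\begin{proof}
By \cite[Thm.~1.2]{Ike}, over any $k$, a double cover of a genus $1$ curve with at least six branch points is determined by its polarized Prym variety. By Lemma \ref{lem:dict} and \eqref{eq:prym}, $\calP$ is injective on geometric points. Both complex fibers have dimension $6$, so $\calP$ is birational. We conclude by Zariski's main theorem.
\end{proof}

This is compatible with the failure of infinitesimal Torelli along $\det Q=0$ in \cite[Rmk.~3.6]{CMZ}. That statement concerns the deformation space of $(X,\tau)$, on which an extra automorphism acts as a reflection.

\section{The image of the period map}\label{sec:image}

We attach a base scheme $B$ to every point of $\calA$ in \S\ref{ss:base}, and decide when it is a smooth curve. In \S\ref{ss:recon} we show that this condition characterizes the image of $\calP$.

\subsection{The base scheme of the dual pencil}\label{ss:base}
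Let $A\in\calA(k)$, and let $(P,\lambda)$ be its dual, of type $(1,1,2)$. Then $K=\ker\lambda\cong(\bZ/2\bZ)^2$ and $A=P/K$. Choose a line bundle $\calL$ inducing $\lambda$; it is unique up to translation. Let $B\subset P$ be the base scheme of the pencil $|\calL|$.

The theta group of $\calL$ acts irreducibly on $H^0(\calL)$. So $K$ acts on $|\calL|\cong\bP^1$ as a Klein four group, which is its own centralizer in $\mathrm{PGL}_2$. If $\calL$ is symmetric, then $-1$ acts on $|\calL|$ and commutes with $K$, so it acts as an element of $K$. Hence some reflection $x\mapsto c-x$ preserves every member of $|\calL|$. This reflection is unique, because $K$ acts faithfully. We translate $\calL$ so that \emph{every member of $|\calL|$ is symmetric}. Then $K$ and $-1$ act on $B$.

Let $\kappa\in K\setminus\{0\}$. Put $J_\kappa=P/\langle\kappa\rangle$, and let $\eta_\kappa$ generate $K/\langle\kappa\rangle$. The element $\kappa$ fixes two members of $|\calL|$, which are exchanged by the other nonzero elements of $K$. They descend to symmetric divisors $\Theta_\kappa$ and $\Theta_\kappa+\eta_\kappa$ defining a principal polarization on $J_\kappa$. As they span the pencil, we have an equality of schemes
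\begin{equation}\label{eq:int}
B/\langle\kappa\rangle=\Theta_\kappa\cap(\Theta_\kappa+\eta_\kappa).
\end{equation}
Moreover $A=J_\kappa/\langle\eta_\kappa\rangle$, with the polarization induced by $2\Theta_\kappa$. These are the only such presentations of $A$. Indeed, if $h:J\to J/\langle\eta\rangle=A$ is one and we identify $J$ with its dual, then $\lambda=h\circ h^\vee$, so $h^\vee:P\to J$ is the quotient by a nonzero element of $K$.

\begin{proposition}\label{prop:smooth}
The scheme $B$ is a smooth curve if and only if $A\notin\calH$.
\end{proposition}

\begin{proof}
Suppose that one of the three triples, say $(J,\Theta,\eta)$, is exceptional. We claim that $\Theta+\eta$ contains a singular point of $\Theta$. If $J$ is a product, the singular locus of $\Theta$ contains a complete curve, which meets the ample divisor $\Theta+\eta$. If $J$ is a hyperelliptic Jacobian and $\eta=w_1-w_2$, then $g^1_2$ is a singular point of the theta divisor $W_2\subset\Pic^2$, and $g^1_2+\eta=w_1+w_2$ is effective. This proves the claim. At such a point the tangent space of \eqref{eq:int} has dimension at least $2$, so $B$ is not a smooth curve.

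Now let $(J,\Theta,\eta)$ be a triple which is not exceptional, with $\Theta$ symmetric. We claim that
\begin{equation}\label{eq:claim}
\Theta\cap(\Theta+\eta)\ \text{ is a smooth curve at each of its points $x$ with $2x\neq\eta$.}
\end{equation}
By \cite{OU}, $J$ is the Jacobian of a smooth curve $Y$ of genus $3$, and $\Theta=W_2-\vartheta$ for a theta characteristic $\vartheta$. The class $\eta$ is not of the form $p-q$. Otherwise $2p\sim2q$, so $Y$ would be hyperelliptic with Weierstrass points $p$ and $q$.

Given $x$ in the intersection, choose effective divisors $D\sim x+\vartheta$ and $D'\sim x+\eta+\vartheta$. They have degree $2$ and $D'-D\sim\eta$, so they are disjoint for every such choice. In particular neither moves in a pencil. So $\Theta$ and $\Theta+\eta$ are smooth at $x$, with conormal lines $H^0(\omega_Y(-D))$ and $H^0(\omega_Y(-D'))$. If these lines coincide, then $D+D'$ is a canonical divisor, which means that $2x=\eta$. This proves \eqref{eq:claim}.

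Suppose that none of the three triples is exceptional, and that $B$ is not a smooth curve at a point $b$. By \eqref{eq:int} and \eqref{eq:claim}, we have $2b\in K\setminus\langle\kappa\rangle$ for each of the three elements $\kappa$. This is impossible, since $K$ is the union of the subgroups $\langle\kappa\rangle$.
\end{proof}

\subsection{Reconstructing the cubic threefold}\label{ss:recon}
The description of the base locus in the next lemma is due to Ikeda \cite[\S\S4--5]{Ike} and Naranjo and Ortega \cite[\S3]{NO}, following \cite{Mum74}. We include a proof because we need the scheme structure.

\begin{lemma}\label{lem:base}
If $A=JX^\tau$ with $X$ smooth, then $B$ is a smooth curve and $(B/K,-1)\cong(\tC,\iota)$.
\end{lemma}

\begin{proof}
Identify $P$ with $P'=\Nm^{-1}(\calO_C(1))\subset\Pic^3\tC$ by a translation. The translates $W_3-\pi^*e$ of the theta divisor, for $e\in JC$, restrict to sections of one line bundle $\calL$ on $P'$, because $P$ and $\pi^*JC$ are orthogonal.

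A point $\xi\in P'$ is a common zero of these sections if and only if $h^0(\pi_*\xi\otimes e)>0$ for all $e$. The bundle $\pi_*\xi$ has rank $2$ and degree $0$. If it is semistable, the inequality holds for at most two $e$, since $e^{-1}$ must be a Jordan--H\"older factor. If it is unstable, it receives a nonzero map from a line bundle of degree $1$, and the inequality holds for all $e$. So the common zeros are the bundles $\calO_{\tC}(p+\pi^*c)$, where $(p,c)$ lies on the curve
\[B'=\{(p,c)\in\tC\times C:\ \pi(p)+2c\in|\calO_C(1)|\}.\]
This curve is an \'etale $JC[2]$-cover of $\tC$. Since the common zero set contains no divisor, our sections span $H^0(\calL)$, and $B'$ maps onto $B$.

Fix $(p,c)\in B'$. As $e$ varies, $p+\pi^*c+\pi^*e$ runs over the classes $p+\pi^*c'$ with $c'\in C$. For general $c'$, the divisor $p+\pi^*c'$ spans a plane in $\bP^3$, namely the cone over the line through $\pi(p)$ and $c'$. So this divisor does not move, and the conormal line of $W_3$ at its class is spanned by the anti-invariant form defined by that line. As $c'$ varies, these forms span a two-dimensional subspace of $H^0(\omega_{\tC})^-=T_0^*P$. Since $B$ is cut out by two equations, it is a smooth curve.

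We recover $p$ as the common point of the divisors $p+\pi^*c'$, and then $c$ by the injectivity of $\pi^*$. So $B'\to B$ is bijective. It is unramified, because its composition with $\lambda$ is induced by the Abel--Jacobi map $\tC\to J\tC/\pi^*JC$, and the forms \eqref{eq:forms} have no common zero. Thus $B'\cong B$ and $\tC\cong B/K$. Finally, $\iota^*$ is a reflection of $P'$ which preserves every $W_3-\pi^*e$, hence every member of $|\calL|$. It induces $\iota$ on $\tC$.
\end{proof}

\begin{theorem}[The image of the period map]\label{thm:image}
The period map is an isomorphism $\calM\cong\calA\setminus\calH$ over $\bZ[\frac12]$. For every $k$, the locus $\calH_k$ is an irreducible divisor in $\calA_k$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:open}, Proposition \ref{prop:smooth} and Lemma \ref{lem:base}, $\calP$ is an open embedding whose image misses $\calH$.

Let $A\in\calA(k)\setminus\calH$, so that $B$ is a smooth curve. The image of $\calP$ is dense, and the moduli stack is smooth over $\bZ[\frac12]$. So there is a complete discrete valuation ring $R$ with residue field $k$, and a polarized deformation $A_R$ of $A$, whose geometric generic fiber lies in the image. We replace $R$ by finite extensions when needed.

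On the generic fiber of the dual $P_R$, choose $\calL$ as in \S\ref{ss:base}. It extends to a relatively ample line bundle on $P_R$. Its sections form a free module of rank $2$, compatible with base change. The base scheme $B_R$ is cut out by two equations and has a smooth curve as special fiber, so it is smooth over $R$. It is then the closure of its generic fiber, and is stable under $K$ and $-1$.

By Lemma \ref{lem:base}, $B_R/K\subset A_R$ is a smooth family of curves of genus $4$. The fixed scheme of $-1$ on it is smooth over $R$, since $2$ is invertible, and is contained in $A_R[2]$. So it is finite \'etale, and has degree $6$. We obtain a family of double covers of smooth genus $1$ curves with six branch points. Its polarized Prym scheme is isomorphic to $P_R$ over the generic point, hence over $R$. By Lemma \ref{lem:dict} and \eqref{eq:prym}, the special fiber gives a smooth $(X,\tau)$ with $JX^\tau\cong A$. This proves the first assertion.

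In particular $\calH_k$ is closed. It is the union of the image of an irreducible five-dimensional family of hyperelliptic triples, and of a set of dimension at most $4$ coming from products. Its complement $\calM_k$ is affine and dense, so $\calH_k$ has pure dimension $5$. Therefore it is irreducible.
\end{proof}

Over $\bC$, let $Z_\kappa$ be a period matrix of $J_\kappa$, and view $\eta_\kappa$ as a half-integer characteristic. There are $16$ even characteristics $m$ for which $m+\eta_\kappa$ is odd.

\begin{corollary}\label{cor:theta}
A polarized abelian threefold $A\in\calA(\bC)$ is isomorphic to $JX^\tau$ for a smooth $(X,\tau)$ if and only if
\[\prod_{\kappa\in K\setminus\{0\}}\ \prod_{\substack{m\ \mathrm{even}\\ m+\eta_\kappa\ \mathrm{odd}}}\theta[m](0,Z_\kappa)\neq0 .\]
\end{corollary}

\begin{proof}
If a factor vanishes, then $\Theta_\kappa$ has a singular point lying on $\Theta_\kappa+\eta_\kappa$. So $A\in\calH$ by \eqref{eq:int} and Proposition \ref{prop:smooth}. For an exceptional hyperelliptic triple, $g^1_2$ is an effective even theta characteristic and $g^1_2+\eta=w_1+w_2$ is odd, so a factor vanishes. Such triples give a dense subset of $\calH$.
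\end{proof}

\section{A toroidal compactification}\label{sec:fan}

We describe the cusps of $\calA$ in \S\ref{ss:lattice} and construct the fan in \S\ref{ss:fan}.

\subsection{Even and odd vectors}\label{ss:lattice}
Let $\Lambda$ be a lattice of rank $6$ with an alternating form $E$ of type $(1,2,2)$. Put $\Gamma=\mathrm{Sp}(\Lambda,E)$, so that $\calA=\bH_3/\Gamma$. We call $v\in\Lambda$ \emph{even} if $E(v,\Lambda)\subset2\bZ$, and \emph{odd} otherwise. The even vectors form a sublattice $\Lambda^{\mathrm{ev}}$. The forms $E$ and $E/2$ induce nondegenerate alternating forms on
\[\Lambda/\Lambda^{\mathrm{ev}}\cong\mathbb{F}_2^2\qquad\text{and}\qquad\Lambda^{\mathrm{ev}}/2\Lambda\cong\mathbb{F}_2^4\]
respectively. A \emph{Lagrangian} is a primitive isotropic sublattice of rank $3$.

\begin{lemma}\label{lem:lattice}
The group $\Gamma$ has two orbits of primitive vectors, the odd ones and the even ones. In every Lagrangian $N$, the even vectors form a subgroup of index $2$.
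\end{lemma}

\begin{proof}
Let $v$ be primitive. Then $E(v,\Lambda)$ is $\bZ$ if $v$ is odd, and $2\bZ$ if $v$ is even. In the first case choose $w$ with $E(v,w)=1$. In the second case there is an even $w$ with $E(v,w)\equiv2\bmod4$, and after adding an element of $2\Lambda$ we have $E(v,w)=2$. Then $\langle v,w\rangle$ is an orthogonal summand of $\Lambda$, with complement of type $(2,2)$ or $(1,2)$ respectively. This proves the first assertion.

The image of $N$ in $\Lambda/\Lambda^{\mathrm{ev}}$ is isotropic, so it has order at most $2$. If it were zero, $N/2N$ would be a three-dimensional isotropic subspace of $\Lambda^{\mathrm{ev}}/2\Lambda$, which is impossible.
\end{proof}

\subsection{The fan}\label{ss:fan}
For a Lagrangian $N$, let $\calC(N)\subset\Sym^2N_{\mathbb{R}}$ be the convex cone generated by the squares $v^2$ with $v\in N$. We identify $v^2$ with the endomorphism $x\mapsto E(x,v)v$, fixing the sign of $E$ so that monodromy logarithms lie in these cones. A toroidal compactification is given by a $\Gamma$-admissible collection of polyhedral decompositions of the cones $\calC(N)$ \cite{AMRT}.

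By Lemma \ref{lem:lattice}, $N$ has bases $v_1,v_2,v_3$ consisting of odd vectors. For each such basis we define two simplicial cones of dimension $6$:
\[\sigma^\pm(v_1,v_2,v_3)=\mathrm{cone}\big(v_1^2,\ v_2^2,\ v_3^2,\ (v_1\pm v_2)^2,\ (v_1\pm v_3)^2,\ (v_2\pm v_3)^2\big).\]
Here and below, one takes either all upper signs or all lower signs.

\begin{proposition}\label{prop:fan}
The cones $\sigma^\pm(v_1,v_2,v_3)$ and their faces form a $\Gamma$-admissible collection $\Sigma$. The associated toroidal compactification $\oA$ is projective.
\end{proposition}

\begin{proof}
We apply the convex hull construction of \cite[Ch.~II, \S5]{AMRT} (see also \cite[\S4]{Loo14}) to the set of lattice points
\[T_N=\{3v^2:\ v\in N\text{ odd}\}\cup\{2v^2:\ v\in N\text{ even},\ v\ne0\}.\]
Its convex hull is invariant under a subgroup of finite index of $\GL(N)$. It lies between two multiples of the convex hull of all nonzero squares, so it is a cocore. By the cited results, the cones over its bounded faces form an admissible rational polyhedral decomposition of $\calC(N)$. The maximal cones are the six-dimensional cones spanned by the points of $T_N$ at which a positive definite quadratic form on $N$ attains its minimum over $T_N$.

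These decompositions are permuted by $\Gamma$ and agree on common faces of the cones $\calC(N)$, because the weights depend only on $v\in\Lambda$. The piecewise linear function equal to $1$ on the bounded faces is a polarization function. So the compactification is projective \cite[Ch.~IV, \S2]{AMRT}.

It remains to find the maximal cones. In the coordinates of an odd basis, a vector is even if and only if $x_1+x_2+x_3$ is even. Consider the form
\[q^\pm(x)=2|x|^2\mp(x_1x_2+x_1x_3+x_2x_3),\qquad |x|^2=x_1^2+x_2^2+x_3^2 .\]
It satisfies $q^\pm(x)\geq|x|^2$. If $|x|^2=1$, then $x$ is odd and $3q^\pm(x)=6$. If $|x|^2=2$, then $x$ is even, and $2q^\pm(x)$ equals $6$ on the vectors $v_i\pm v_j$ and their negatives, and $10$ on the others. If $|x|^2=3$, then $x$ is odd and $3q^\pm(x)\geq9$. If $|x|^2\geq4$, then $2q^\pm(x)\geq8$. So $\sigma^\pm(v_1,v_2,v_3)$ is a maximal cone.

Up to permuting the indices, this cone has two facets. The facet omitting $(v_2\pm v_3)^2$ is shared with $\sigma^\mp(-v_1,v_2,v_3)$. The facet omitting $v_1^2$ is shared with $\sigma^\pm(-v_1\mp v_2\mp v_3,v_2,v_3)$. Both new bases are odd. Any two maximal cones are joined by a chain of adjacent ones, so there are no other maximal cones.
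\end{proof}

The rays of $\Sigma$ are spanned by squares of primitive vectors. By Lemma \ref{lem:lattice}, \emph{the boundary $\oA\setminus\calA$ is the union of two irreducible divisors}.

We will use the following standard facts \cite{AMRT,Mum77}. The variety $\oA$ is normal and maps to the Satake compactification $\calA^*$. For each Lagrangian $N$, one realizes $\bH_3$ inside $\Sym^2N_\bC$ and divides by the translations in $\Gamma$. The interior of the closure of this quotient, in the torus embedding defined by $\Sigma$, is the \emph{chart at $N$}. The charts cover $\oA$ and map to it with discrete fibers.

For a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index, $\oA$ is the quotient by $\Gamma/\Gamma'$ of the corresponding compactification $\oA'$ of $\bH_3/\Gamma'$. Since $\Sigma$ is simplicial, $\oA'$ has finite quotient singularities. The Hodge bundle extends to an equivariant vector bundle $\bE$ on $\oA'$. On the chart at $N$, it is trivialized by the forms dual to a basis of $N$.

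\begin{remark}\label{rem:vor}
The vectors $v_1+v_2$, $v_1+v_3$, $v_2+v_3$ span a sublattice of index $2$. On the other hand, in rank $3$, independent primitive vectors whose squares lie in one cone of the usual Voronoi fan always form a basis. So $\sigma^+$ lies in no cone of that fan. We will see that $\sigma^+$ is the monodromy cone of a nodal cubic.
\end{remark}

\section{Global Torelli for singular cubic threefolds with a non-Eckardt type involution}\label{sec:tor}

The goal of this section is the following theorem.

\begin{theorem}[Global Torelli and surjectivity for singular cubics]\label{thm:tor}
The period map extends to an isomorphism $\hM\cong\oA\setminus\oH$.
\end{theorem}

We compute the monodromy cones in \S\ref{ss:mon} and deduce in \S\ref{ss:ext} that the period map extends to an open embedding. In \S\ref{ss:indet} we show that it extends no further. This is used in \S\ref{ss:surj} to identify the image.

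\subsection{The monodromy cones}\label{ss:mon}
Let $V\cong\bC^{16}$ be the space of all pairs $(g,Q)$, and $\Vn$ the open subset of nodal pairs. Stable curves of genus $4$ with an involution have a coarse moduli space, which is finite over $\overline{M}_4$. Locally it is a finite quotient of the fixed locus $\Delta$ of the involution in the Kuranishi space of the curve, so it is normal.

The curves $(\tC,\iota)$ given by nodal pairs form an open subset of this space. Indeed, in a small equivariant deformation the canonical bundle stays very ample. The two equations extend to invariant equations $t^2-Q$ and $g+t^2\ell$, and the second can be replaced by $g+Q\ell$. We define $\hM$ to be this open subset. It is irreducible, being the image of $\Vn$. By Lemma \ref{lem:dict}, its points are the cubics described in the introduction. By Zariski's main theorem, it contains $\calM$ as an open subset.

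Fix a nodal pair. The $\iota$-orbits of nodes of $\tC$ are of two kinds. An orbit of \emph{type I} consists of the two points over a node of $C$. An orbit of \emph{type II} is one node, lying over a double zero of $Q|_C$, whose branches are exchanged by $\iota$. If there are $r$ orbits, then $\Delta$ has coordinates $(u_1,\dots,u_r,s_1,\dots,s_{6-r})$, where $u_i$ smooths the $i$-th orbit. Let $n_i$ be the logarithm of the monodromy around $u_i=0$, acting on $\Lambda$.

Let $H$ be the first integral homology group of a nearby smooth curve, with intersection form $(\ ,\ )$. By \eqref{eq:prym} we may identify
\[\Lambda=\tfrac12(1-\iota)H,\qquad E=2(\ ,\ ).\]
Since $H$ is unimodular, $\Lambda^{\mathrm{ev}}$ is the anti-invariant sublattice $H^-\subset H$.

An orbit of type I has vanishing cycles $\delta$ and $\iota\delta$; we put $a=\frac12(\delta-\iota\delta)$. An orbit of type II has a vanishing cycle $b$ with $\iota b=-b$. We call $a$ and $b$ \emph{vanishing vectors}. By the Picard--Lefschetz formula, the corresponding monodromy logarithms are $a^2$ and $\frac12b^2$. The vector $b$ is even. The vector $a$ is odd, because
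\[2(a,x)\equiv(\delta+\iota\delta,x)=(\pi_*\delta,\pi_*x)\pmod 2\qquad\text{for }x\in H,\]
the class $\pi_*\delta$ is primitive, and $\pi_*$ is surjective.

\begin{proposition}\label{prop:cones}
For every nodal pair, $n_1,\dots,n_r$ are linearly independent and span a cone of $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two most degenerate pairs.} Take
\[g=x_0x_1x_2,\qquad Q^\pm=x_0^2+x_1^2+x_2^2\mp2(x_0x_1+x_0x_2+x_1x_2).\]
Thus $C$ is a triangle, $V(Q^+)$ is a smooth inscribed conic, and $Q^-$ is a square. The curve $\tC$ consists of six lines. The three vertices give vanishing vectors $a_1,a_2,a_3$. The side joining the $i$-th and $j$-th vertices gives a vanishing vector $b_{ij}$.

A nearby smooth plane cubic is cut by its three vanishing cycles into three annuli, each containing two branch points. Join two branch points by an arc which crosses the $i$-th vanishing cycle once and misses the other two. Its preimage is a cycle $\gamma_i\in H^-$ with $(\gamma_i,a_i)=\pm1$, and $(\gamma_i,a_j)=0$ for $j\neq i$. Since $(\gamma_i,\Lambda)\subset\bZ$, the vectors $a_1,a_2,a_3$ form a basis of a Lagrangian, and this basis is odd.

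Each of the six lines gives a pair of pants in the nearby double cover. Projecting its boundary relation to $\Lambda$, we find that $b_{ij}$ is, up to sign, $a_i+a_j$ or $a_i-a_j$. After changing the signs of $a_2$, $a_3$ and the $b_{ij}$, we may assume that $b_{12}=a_1\pm a_2$ and $b_{13}=a_1\pm a_3$, with the sign of the superscript of $Q^\pm$. Then $b_{23}=a_2-a_3$ if the three $b_{ij}$ are dependent, and $b_{23}=a_2+a_3$ otherwise.

The $b_{ij}$ are dependent if and only if the three nodes of type II disconnect $\tC$. This happens if and only if $\pi$ has a section, that is, if and only if $Q$ is a square. So the monodromy cone of $(g,Q^\pm)$ is $\sigma^\pm(a_1,a_2,a_3)$.

\emph{Step 2: the other pairs.} Write the divisor of $Q|_C$ as $2D+R$ with $D+R$ reduced. The \emph{shape} of the pair consists of the number of nodes of $C$, the degrees of $D$ on the components of $C$, and whether or not $Q$ is a square.

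We claim that the pairs of a given shape form a connected family. The cubics with a given number of nodes do so, and $H^0(\calO_{\bP^2}(2))\cong H^0(\calO_C(2))$. If $\deg D<3$, the degrees of $\calO_C(2)(-2D)$ on the components are nonnegative and not all zero, so its $H^1$ vanishes. The possible $(D,Q)$ then form an open subset of a vector bundle over the irreducible space of divisors $D$ of the given multidegree. If $\deg D=3$, then $\epsilon=\calO_C(D)(-1)$ satisfies $\epsilon^2\cong\calO_C$, and it is trivial exactly when $Q$ is a square. For fixed $\epsilon$, the divisor $D$ varies in an open subset of $|\epsilon(1)|$. A singular $C$ has only one nontrivial $\epsilon$, since $\Pic^0C\cong\Gm$. For smooth cubics, monodromy permutes the three nontrivial $\epsilon$ transitively. This proves the claim.

These families are equisingular. So the configuration $n_1,\dots,n_r$ depends, up to $\Gamma$, only on the shape.

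Every shape occurs arbitrarily close to one of the two pairs of Step 1, because their orbits of nodes can be smoothed independently. Indeed, keep the required number of vertices. A component of degree $d$ of the resulting cubic specializes to $d$ sides, and we may keep any number of the $d$ double zeros on those sides. If all three double zeros are kept, then $Q$ is not a square near $Q^+$. It is a square near $Q^-$, where the three nodes still disconnect the curve. For such a partial smoothing, the monodromy logarithms are those of the orbits that were kept. They are independent and span a face of $\sigma^\pm$.
\end{proof}

\subsection{Extending the period map}\label{ss:ext}

\begin{proposition}\label{prop:ext}
The period map extends to an open embedding $\hM\to\oA\setminus\oH$. The complement of its image has codimension at least $2$.
\end{proposition}

\begin{proof}
Fix a nodal pair and a Lagrangian $N$ containing its vanishing vectors. By the nilpotent orbit theorem \cite{Sch}, the period matrix on $\Delta$ has the form
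\[Z(u,s)=\sum_{i=1}^r\frac{\log u_i}{2\pi\sqrt{-1}}\,n_i+h(u,s)\in\Sym^2N_\bC\]
with $h$ holomorphic. By Proposition \ref{prop:cones}, the period map extends to a holomorphic map from $\Delta$ to the chart at $N$. So it extends to a morphism $\hM\to\oA$. The forms dual to a basis of $N$ extend to a frame of the bundle with fibers $H^0(\omega_{\tC})^-$ over all of $\Delta$, because for stable curves this bundle is the canonical extension of the Hodge bundle.

We show that the morphism is quasi-finite. The logarithmic cotangent bundle of the Kuranishi space of a stable curve has fibers $H^0(\omega^{\otimes2})$. That of $\Delta$ therefore has fibers $H^0(\omega_{\tC}^{\otimes2})^+$. The logarithmic codifferential of $Z$ is, up to a nonzero constant, the multiplication map
\[\Sym^2H^0(\omega_{\tC})^-\longrightarrow H^0(\omega_{\tC}^{\otimes2})^+ .\]
This is classical for smooth fibers, and follows for all fibers by continuity. The source is the space of quadrics in $x$. The target is the space of invariant quadrics in $(x,t)$ modulo $t^2-Q$. So the map is an isomorphism. In other words, the vectors $n_i$ and $\partial h/\partial s_j(0)$ form a basis of $\Sym^2N_\bC$.

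The locus $u=0$ is the full preimage of the toric stratum of the cone spanned by the $n_i$. On this locus the map is induced by $s\mapsto h(0,s)$ modulo the span of the $n_i$, so it is a local isomorphism onto the stratum. Hence the origin is isolated in its fiber, and $\hM\to\oA$ is quasi-finite. It is also birational, so it is an open embedding by Zariski's main theorem.

Singular curves map to the boundary. So the image meets $\calA$ in $\calM=\calA\setminus\calH$. Being open, it is disjoint from $\oH$. Curves with a single orbit of nodes, of type I or II, map to the divisor of odd or even rays respectively. So the image meets both boundary divisors, which gives the last assertion.
\end{proof}

\subsection{The indeterminacy locus}\label{ss:indet}

\begin{proposition}\label{prop:indet}
The domain of definition of the rational period map $V\dashrightarrow\calA^*$ is exactly $\Vn$.
\end{proposition}

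\begin{proof}
The map is regular on $\Vn$ by Proposition \ref{prop:ext}. We first record a necessary condition for regularity at a point of $V$. Each point of $\calA^*$ has a neighborhood whose preimage in $\bH_3$ is a disjoint union of open sets permuted by $\Gamma$, the stabilizer of each being the stabilizer of a point of a rational boundary component, possibly $\bH_3$ itself \cite[\S4]{BB}. So at a point of regularity, the local monodromy group preserves an isotropic subspace $N_0\subset\Lambda_\bQ$ and acts on $N_0^\perp/N_0$ through a finite group. If this group contains a transvection along $v$, the first property gives $v\in N_0^\perp$, and the second then gives $v\in N_0$. Thus \emph{the directions of any two transvections in the local monodromy group are orthogonal}.

A pair which is not nodal has a point $p$ with one of the following properties: $g$ has a singularity at $p$ other than a node; $g$ is singular at $p$ and $Q(p)=0$; or $C$ is smooth at $p$ and $Q$ vanishes on the subscheme $3p\subset C$. Once we fix, respectively, the point and a tangent line, the point, or the subscheme, these are linear conditions on $(g,Q)$. The general pair satisfying them is smooth away from $p$, and at $p$ it has, respectively:
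\begin{enumerate}
\item an ordinary cusp of $C$, with $Q(p)\neq0$;
\item a node of $C$, with $V(Q)$ smooth and transverse to both branches;
\item a zero of $Q|_C$ of order exactly $3$, with $C$ smooth.
\end{enumerate}
The indeterminacy locus is closed, so it suffices to treat these three cases.

In case (1), deform the cusp to $w^2=z^3+\alpha z+\beta$. This gives two vanishing cycles on the cubic which meet once, in a region over which $\pi$ is a trivial cover. The associated vanishing vectors satisfy $E(a,a')=\pm1$.

In case (3), varying $Q$ induces the deformation $t^2=z^3+\alpha z+\beta$. It gives two vanishing vectors with $E(b,b')=\pm2$.

In case (2), there are local coordinates with $Q=z$ and $g=w^2-\varphi(z)$, where $\varphi$ has a double zero at $0$. Subtracting constants $\alpha$ and $\beta$ from the affine equations $g$ and $Q$ gives the curves $w^2=\varphi(t^2+\beta)+\alpha$. Let $z_1,z_2$ be the small roots of $\varphi+\alpha$. The projection to the $t$-line is branched at $\pm t_1,\pm t_2$, where $t_j^2=z_j-\beta$. The collision $z_1=z_2$ is a degeneration of type I, with a vanishing cycle over an arc from $t_1$ to $t_2$. The collision $z_1=\beta$ is of type II, with vanishing cycle over an arc from $-t_1$ to $t_1$. These cycles meet once, so $E(a,b)=\pm2$.

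In each case the necessary condition fails.
\end{proof}

\subsection{Proving surjectivity}\label{ss:surj}
We need van der Waerden's purity theorem in the following form, which does not assume properness.

\begin{lemma}\label{lem:purity}
Let $j:T\to W$ be a birational morphism of normal varieties, with $W$ $\bQ$-factorial. If $j$ contracts no divisor, then it is an open embedding.
\end{lemma}

\begin{proof}
Suppose that $\varphi\in\calO_{T,t}$ is not regular at $j(t)$. Near $j(t)$ we can write $\varphi^n=f_1/f_2$, where the divisors of the regular functions $f_1,f_2$ have no common component and $f_2(j(t))=0$. A component of $V(f_2\circ j)$ through $t$ is then a divisor mapped into $V(f_1,f_2)$, which has codimension $2$. This is a contradiction. So $j$ induces isomorphisms on all local rings, and Zariski's main theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tor}]
Put $\calY=\oA\setminus\oH$. By Proposition \ref{prop:ext}, $\hM$ is an open subset of $\calY$ whose complement has codimension at least $2$. The idea is to extend the coefficients of $g$ and $Q$ across this complement.

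Take the frame bundle of $\bE$ over the preimage of $\calY$ in $\oA'$, and let $\calF$ be its quotient by $\Gamma/\Gamma'$. This is a finite quotient of a variety with finite quotient singularities, so it is normal and $\bQ$-factorial. The fibers of $\calF\to\calY$ are $\GL_3$-orbits with finite stabilizers. Let $\calF^\circ$ be the preimage of $\hM$. Its complement has codimension at least $2$.

We saw in the proof of Proposition \ref{prop:ext} that $\bE$ pulls back to the bundle with fibers $H^0(\omega_{\tC})^-$. So the basis \eqref{eq:forms} defines a morphism $\Vn\to\calF^\circ$. Replacing $(g,Q,t)$ by $(\alpha g,c^2Q,ct)$ divides this basis by $\alpha c$. The morphism is therefore invariant under the action
\[c\cdot(g,Q)=(c^{-1}g,\,c^2Q)\]
of $\Gm$. Since $g$ and $Q$ are nonzero on $\Vn$, this action is free and its orbits are closed in $V$. So $\Vn$ is a $\Gm$-torsor over a variety $\Vn/\Gm$.

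Every basis of $H^0(\omega_{\tC})^-$ has the form \eqref{eq:forms} after a linear change of $x$ and a rescaling of $g$. The basis determines the map $\tC\to\bP^2$, hence $g$ and $Q$ up to scalars, and hence the $\Gm$-orbit of $(g,Q)$. So the fiber of $\Vn/\Gm\to\hM$ over $(\tC,\iota)$ is the set of bases modulo $\mathrm{Aut}(\tC,\iota)$. It follows that $\Vn/\Gm\to\calF^\circ$ is surjective and quasi-finite. It is bijective over a general $A\in\calA$, because $\mathrm{Aut}(A)=\{\pm1\}$ and $\iota$ acts by $-1$. By Zariski's main theorem it is an isomorphism.

Thus $\Vn$ is a $\Gm$-torsor over $\calF^\circ$. Since $\calF$ is $\bQ$-factorial, the $m$-th power of the associated line bundle extends to $\calF$ for some $m>0$. Let $T\to\calF$ be the corresponding torsor. The variety $T$ is normal and surjects onto $\calY$. The preimage of $\hM$ in $T$ is $\Vn/\mu_m$, and its complement has codimension at least $2$.

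The variety $V/\mu_m$ is affine, so the inclusion of $\Vn/\mu_m$ extends to a morphism
\[j:T\longrightarrow V/\mu_m .\]
This morphism is birational and contracts no divisor, and its target is $\bQ$-factorial. By Lemma \ref{lem:purity}, it is an open embedding.

Let $V'\subset V$ be the preimage of $j(T)$. The composition $V'\to T\to\calY\to\calA^*$ is a morphism extending the period map. By Proposition \ref{prop:indet}, $V'=\Vn$. Therefore $T=\Vn/\mu_m$, and $\calY=\hM$.
\end{proof}

\section{Failure of global Torelli in characteristic two}\label{sec:two}

In this section $k$ is an uncountable algebraically closed field of characteristic $2$. For a smooth cubic threefold $X$, the Fano surface of lines $F(X)$ is smooth and connected \cite{AK}, and the intermediate Jacobian $JX$ is its Albanese variety \cite[\S5]{Ciu}. We again put $JX^\tau=\im(1+\tau)$, with the induced polarization. We will see that, for general $(X,\tau)$, it is a quotient of an ordinary hyperelliptic Jacobian which depends on only five parameters.

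\begin{proposition}\label{prop:two}
Let $\tau$ exchange two pairs of coordinates of $\bP^4_k$. There are infinitely many non-isomorphic pairs $(X,\tau)$, with $X$ a smooth $\tau$-invariant cubic, whose polarized abelian varieties $JX^\tau$ are all isomorphic.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Choose coordinates $x_1,x_2,w,y_1,y_2$ such that $\tau$ fixes $x_1,x_2,w$ and sends $y_i$ to $y_i+x_i$. Counting orbits of monomials in the original coordinates shows that the invariant cubic forms have dimension $19$. So they are the forms
\[F=\ell_1(y_1^2+x_1y_1)+\ell_2(y_2^2+x_2y_2)+\ell_3(x_2y_1+x_1y_2)+g,\]
where the $\ell_i$ and $g$ are forms in $x_1,x_2,w$. The general one is smooth, since the Fermat cubic is among them.

The centralizer $G$ of $\tau$ in $\GL_5$ has dimension $13$. It consists of the substitutions
\[x\mapsto Mx,\qquad w\mapsto cw+(\text{linear in }x),\qquad y\mapsto My+(\text{linear in }x,w).\]
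It acts on the six-dimensional space of pairs $(\ell_1,\ell_2)$ as it acts on the cubics $\ell_1x_1^2+\ell_2x_2^2$. In such a cubic the coefficient of $w$ is a square, which in general we may take to be $x_2^2$. Completing the cube in $x_1$ and changing $w$, we reduce the general one to $x_1^3+wx_2^2$. So the orbit of $(\ell_1,\ell_2)=(x_1,w)$ is dense, and its stabilizer $G_0$ has dimension $7$.

Let $S\cong\mathbb{A}^{13}$ be the space of forms $F$ with $\ell_1=x_1$ and $\ell_2=w$. Its general member is smooth. Two smooth members give isomorphic pairs $(X,\tau)$ only if they lie in the same $G_0$-orbit. From now on $F\in S$ is general.

\emph{Step 2: the invariant part.} Let $L=V(x_1,x_2,w)\subset X$. The incidence correspondence sends the class of $L$ to a divisor class on $F(X)$, supported on the curve of lines meeting $L$. All lines are algebraically equivalent, and some plane section is a sum of three lines. So three times this class is numerically the Pl\"ucker class, and it is ample. A morphism from $F(X)$ to an abelian variety which contracts all components of this curve is therefore constant. Hence the Jacobians of the normalized components generate $JX$.

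The planes containing $L$ are $\tau$-invariant and are parametrized by $[x_1,x_2,w]$. The residual conic in such a plane is
\[\ell_1y_1^2+\ell_2y_2^2+(\ell_1x_1+\ell_3x_2)y_1z+(\ell_2x_2+\ell_3x_1)y_2z+gz^2=0 .\]
It is singular exactly when the following expression vanishes:
\[\ell_1(\ell_2x_2+\ell_3x_1)^2+\ell_2(\ell_1x_1+\ell_3x_2)^2=(x_1w+\ell_3^2)(x_1^3+wx_2^2).\]
If $(x_1,x_2)\neq0$, an invariant line in the plane passes through $(y_1,y_2,z)=(x_1,x_2,0)$. This point lies on the conic only if $x_1^3+wx_2^2=0$. So over a general point of $V(x_1w+\ell_3^2)$, the two lines are exchanged by $\tau$. The sum of their Albanese images is a map from a rational curve, and so is constant. Thus $1+\tau$ kills the part of $JX$ generated by these lines.

Parametrize the cubic component by $(x_1,x_2,w)=(a,1,a^3)$, and put
\[h(a)=a^2+\ell_3(a,1,a^3),\qquad f(a)=g(a,1,a^3).\]
The singular point of the conic is $(a,1,0)$. Its two lines join this point to the points $(b,0,1)$ with
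\[ab^2+h(a)b+f(a)=0 .\]
Let $Y$ be the smooth projective model of this curve. We have shown that $JX^\tau$ is a quotient of $JY$.

\emph{Step 3: counting parameters.} With $u=ab/h$, the equation of $Y$ becomes $u^2+u=af/h^2$. The cubic $h$ has three distinct roots $a_1,a_2,a_3$, at which the right side has poles of order at most $2$. The polynomial $f$ has degree $9$ and no term $a^8$. So at infinity the right side is $\gamma a^4+O(a^2)$ for a constant $\gamma$. Modulo functions of the form $\varphi^2+\varphi$, all these poles can be made at most simple. Thus $Y$ has an equation
\[u^2+u=r_0a+\sum_{i=1}^3\frac{r_i}{a-a_i}.\]
By the Deuring--Shafarevich formula, $Y$ is ordinary. After an affine change of $a$ we may take $a_1=0$ and $a_2=1$. So $Y$ is determined by five algebraic functions of $F\in S$.

It follows that $Y$ is constant on a locally closed subset of $S$ of dimension at least $8$, consisting of smooth cubics. Since $\dim G_0=7$ and $k$ is uncountable, this subset meets uncountably many $G_0$-orbits. On the other hand, the ordinary abelian variety $JY$ has only countably many quotients, and each has only countably many polarizations. So one polarized abelian variety occurs as $JX^\tau$ for infinitely many isomorphism classes of pairs $(X,\tau)$.
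\end{proof}

\end{document}
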